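\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{On the Quantum Kinetic Equation\\ for Strongly Anharmonic Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A kinetic equation is derived for a Bose system with a quartic interaction whose diagonal part has arbitrary size and whose off-diagonal part is weak and random. When each mode has a self-interaction of order one, the correct unknown is the whole probability law of the mode number. This law obeys a nonlinear birth and death equation, with a resonance condition that depends on the level. We prove that the many-body dynamics converges to this equation in the limit of many modes followed by weak coupling $\lambda$, with error $O(\lambda^2|\log\lambda|)$. For a repulsive self-interaction the solution is global, and the derivation holds for all kinetic times with no smallness assumption on the data.
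\end{abstract}

\section{Introduction}

The kinetic equation of weak turbulence describes the slow exchange of quanta among nearly harmonic modes \cite{ZLF}. Rakowski and Sen \cite{RS} observed that the diagonal part of a quartic interaction need not be small, since it can be kept in the unperturbed Hamiltonian. At second order in the remaining coupling $\lambda$, they found the usual collision term with $\omega_k$ replaced by $\omega_k+4\sum_lT_{kl}n_l$. Their calculation gives a rate of change in a number eigenstate. It leaves open what happens on the kinetic time scale $\lambda^{-2}$, when the mode numbers have spread out and the frequency of a mode fluctuates with its own occupation. In this paper we answer that question, with proof, for Gaussian random off-diagonal couplings.

Later work has supplied formal higher order corrections \cite{HR2} and formal large $N$ solutions of models with random couplings \cite{Kr,HR,RSch}. On the rigorous side, Deng and Hani \cite{DH} derived the classical wave kinetic equation from the cubic Schr\"odinger equation for as long as its solution stays regular. A classical random matrix model was treated, short of the kinetic time, in \cite{DGH}. For quantum systems there is a derivation that assumes approximate quasifreeness \cite{ESY}, an analysis of the truncated hierarchy \cite{LPV}, and a theorem on equilibrium correlations of fermions for short kinetic times \cite{MNST}. All of these theorems expand about a quadratic Hamiltonian. Our unperturbed modes are strongly anharmonic, the state is neither Gaussian nor near equilibrium, and the limiting equation is a different one. The anharmonicity also gives an a priori bound that excludes blow-up, which does occur for the usual bosonic equation \cite{EV}.

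Several ingredients are borrowed. The cubic memory kernel is that of the random coupling model \cite{Kr,HR}. The picture of one mode in a self-consistent bath comes from dynamical mean field theory \cite{SEW}, on which a formal kinetic equation for correlated electrons was based in \cite{PLE}. Birth and death equations for a system in a \emph{given} bath go back to Davies \cite{Dav}, and nonlinear quantum master equations were obtained from postulated random collisions in \cite{CCL}. Our factorization argument adapts the hierarchy method reviewed in \cite{Sp}.

The next section defines the model, states the result and proves it. Conservation laws and stationary solutions are taken up afterwards, together with an example in which a large diagonal coupling turns the Bose factors into Pauli factors.

\section{The Quantum Kinetic Equation}

Let $\Lambda$ be a finite set of momenta. We are given real coefficients $\omega_k$, $U_k$, $T_{kl}=T_{lk}$, and complex coefficients $T'_{k_1k_2k_3k_4}=\overline{T'_{k_3k_4k_1k_2}}$ which are symmetric within each pair of indices. They are otherwise arbitrary. In particular, $T'$ may contain the factor $\delta_{k_1+k_2,k_3+k_4}$.

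An energy conserving $\delta$-function needs a continuum of frequencies. We therefore attach $N$ Bose modes to each momentum, and spread them over a band whose width is the unit of energy. Mode $j$ has momentum $k_j$, number operator $\hat n_j=a_j^\dagger a_j$, and a \emph{label} $(x_j,n_j^0)$ made of a detuning $x_j\in[0,1]$ and an initial occupation. The labels are independent, with laws $P^0_{k_j}(x,n)\,dx$. Here $P_k^0(x,\cdot)$ is a probability law on $\{0,\dots,n_*\}$ for every $x$, and has bounded variation in $x$. The initial state $\Psi$ is the number eigenstate with eigenvalues $n_j^0$.

The Hamiltonian is $H=H_0+\lambda H_1$, with $0<\lambda\le\frac12$ and
\begin{align}
H_0&=\sum_jh_j+\frac2N\sum_{j\ne l}T_{k_jk_l}\hat n_j\hat n_l,
&h_j&=(\omega_{k_j}+x_j)\hat n_j+U_{k_j}\hat n_j(\hat n_j-1),\\
H_1&=\sum_\alpha g_\alpha J_\alpha A_\alpha,
&A_\alpha&=a^\dagger_{j_1}a^\dagger_{j_2}a_{j_3}a_{j_4}.
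\end{align}
The index $\alpha=(\{j_1,j_2\},\{j_3,j_4\})$ runs over ordered pairs of disjoint two-element sets, and $g_\alpha=4N^{-3/2}T'_{k_{j_1}k_{j_2}k_{j_3}k_{j_4}}$. Write $\bar\alpha$ for the reversed pair. The $J_\alpha$ are time independent standard complex Gaussians, independent of the labels, and independent of each other except that $J_{\bar\alpha}=\overline{J_\alpha}$. The operator $H_0$ has the form used in \cite{RS}, with the self-coupling $U_k$ kept of order one. The total number is conserved, so the dynamics takes place in finite dimensional sectors.

Our goal is to compute $P^N_k(t,x,n)$, the probability that a mode with momentum $k$ and detuning $x$ holds $n$ quanta at time $t$, averaged over all other random variables.

For a family $P=(P_k(x,\cdot))$ of probability laws, define
\begin{equation}\label{eps}
\eps_k(x,n)=e_k(x,n)+m_k,\quad e_k(x,n)=\omega_k+x+2U_kn,\quad m_k=4\sum_lT_{kl}\nu_l,
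\end{equation}
where $\nu_l=\int_0^1dx\sum_nnP_l(x,n)$. This is the energy of the transition $n\to n+1$. Put $P^+(x,n)=P(x,n)$ and $P^-(x,n)=P(x,n+1)$. The absorption and emission spectra, and the rates which they produce, are
\begin{align}
\rho_k^\pm(\eps)&=\sum_{n\ge0}(n+1)\int_0^1dx\,P_k^\pm(x,n)\,\delta(\eps-\eps_k(x,n)),\\
\Gamma_k^\pm(\eps)&=16\pi\sum_{k_2k_3k_4}|T'_{kk_2k_3k_4}|^2\int d\eps_3\,d\eps_4\,
\rho^\pm_{k_2}(\eps_3+\eps_4-\eps)\,\rho^\mp_{k_3}(\eps_3)\,\rho^\mp_{k_4}(\eps_4).
\end{align}
The kinetic equation, in the time $\tau=\lambda^2t$, is
\begin{equation}\label{KE}
\begin{aligned}
\partial_\tau P_k(x,n)&=I_k(x,n-1)-I_k(x,n),\qquad I_k(x,-1)=0,\\
I_k(x,n)&=(n+1)\big[\Gamma_k^+(\eps_k(x,n))P_k(x,n)-\Gamma_k^-(\eps_k(x,n))P_k(x,n+1)\big].
\end{aligned}
\end{equation}
Let $\|P\|_q=\max_k\sup_x\sum_n(n+1)^q|P_k(x,n)|$. By a solution on $[0,\tau_0]$ we mean a family of probability laws, measurable in $x$, continuous in $\|\cdot\|_1$ and bounded in $\|\cdot\|_2$, which satisfies the time integral of (\ref{KE}) with initial value $P^0$.

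\begin{theorem}
\begin{enumerate}
\item[(a)] Equation (\ref{KE}) has a solution on some interval $[0,\tau_0]$ with $\tau_0>0$, and at most one solution on any interval.
\item[(b)] If the $U_k$ are all positive, or all negative, the solution exists for all $\tau\ge0$.
\item[(c)] If the solution $P$ exists on $[0,\tau_0]$, there are $C_0,\lambda_0>0$ such that for $\lambda\le\lambda_0$,
\begin{equation}\label{main}
\limsup_{N\to\infty}\ \sup_{0\le t\le\tau_0/\lambda^2}\|P^N(t)-P(\lambda^2t)\|_1\le C_0\lambda^2|\log\lambda|.
\end{equation}
Moreover, for bounded measurable $\phi$, the variance of $N^{-1}\sum_{k_j=k}\phi(x_j,\hat n_j(t))$, taken over both the quantum state and the disorder, tends to zero as $N\to\infty$.
\end{enumerate}
\end{theorem}

The proof sums no perturbation series. We first show that different modes decouple as $N\to\infty$, which leaves an identity for one mode with a memory kernel. We then show that the kernel decays, uniformly in $\lambda$, as long as a single norm stays bounded. Conservation of energy bounds that norm in case (b). Constants $C$ depend only on the coefficients and on $P^0$.

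\paragraph{Correlation functions.}
Let $\mathcal C_t$ be the contour which runs from time $0$ to $t$ and back, and let $t(z)$ be the time of its point $z$. The integral $\int dz$ is the forward integral minus the backward one.

A \emph{letter} on mode $j$ is either a ladder operator $a_j$, $a_j^\dagger$, or a function of $\hat n_j$ of modulus at most one. A \emph{word} $w$ consists of a finite set $S(w)$ of modes and finitely many letters on these modes, placed at points of the contour. Letters at the same point come in a prescribed order. If $p_j$ is the number of ladder letters on $j$, the size of $w$ is $|w|=\sum_{j\in S(w)}(p_j+1)$.

We write $\la w\ra$ for the expectation in $\Psi$ of the product of the Heisenberg operators, with later contour points to the left, averaged over the $J_\alpha$ and over the labels outside $S(w)$. The labels in $S(w)$ are held fixed, and all bounds will be uniform in them. Lengthening the contour does not change $\la w\ra$. Gaussian integration by parts and Duhamel's formula give the exact identity
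\begin{equation}\label{ibp}
\la J_\alpha w\ra=-i\lambda\,\overline{g_\alpha}\int dz\,\la A_\alpha^\dagger(z)\,w\ra,
\end{equation}
in which the labels of any newly added modes are averaged.

\begin{lemma}\label{L1}
For each $t_*$ there is $M\ge1$, independent of $N$, such that every word on $\mathcal C_{t_*}$ with $|w|\le N$ satisfies
\[
|\la w\ra|\le\mu(w):=\prod_{j\in S(w)}(Mp_j)^{p_j/2}\qquad(0^0=1).
\]
\end{lemma}

\begin{proof}
Fix all labels. Represent the Gaussians as $J_\alpha=b_\alpha+b^\dagger_{\bar\alpha}$, with auxiliary bosons $b_\alpha$ in their vacuum. Then $H_1=\sum_\alpha(Y_\alpha+Y_\alpha^\dagger)$ with $Y_\alpha=g_\alpha b_\alpha A_\alpha$. Put
\[
\cN_j=\hat n_j+\sum_{\alpha\ni j}b_\alpha^\dagger b_\alpha,\qquad W_\theta=\exp\sum_j\theta_j\cN_j,\qquad0\le\theta_j\le1.
\]
The weight $W_\theta$ commutes with $H_0$, and $W_\theta Y_\alpha W_\theta^{-1}=e^{-2(\theta_{j_3}+\theta_{j_4})}Y_\alpha$. All vectors that occur contain at most $CN$ quanta of the $a_j$. On such vectors,
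\[
2|(\chi,Y_\alpha\chi)|\le\|b_\alpha\chi\|^2+|g_\alpha|^2\|A_\alpha^\dagger\chi\|^2,\qquad
\sum_{\alpha\ni j}|g_\alpha|^2A_\alpha A_\alpha^\dagger\le C(\hat n_j+1).
\]
Hence $\chi(s)=W_{\theta(s)}e^{\mp iHs}\psi$ obeys
\[
\frac{d}{ds}\|\chi\|^2\le2\sum_j\dot\theta_j(\chi,\cN_j\chi)+2\kappa\sum_j\theta_j(\chi,(\cN_j+1)\chi),
\]
with $\kappa$ depending only on the model. With $\dot\theta_j=-\kappa\theta_j$, the growth of $\log\|\chi\|$ is at most the decrease of $\sum_j\theta_j$. To justify the differentiation, cut off the total number of $b$ quanta, which makes the space finite dimensional. The cutoff propagators converge strongly, since vectors with finitely many $b$ quanta form a core for $H$.

Now follow the contour, starting from $\theta_j=1$ if $p_j>0$ and $\theta_j=0$ otherwise. Diagonal letters do not increase the weighted norm. At each ladder letter on $j$, lower $\theta_j$ by $\delta_j=e^{-2\kappa t_*}/p_j$. Since $\sqrt n\,e^{-\delta n}\le(2e\delta)^{-1/2}$, this letter costs at most $2\delta_j^{-1/2}$. Each $\theta_j$ stays nonnegative, because the contour has length $2t_*$. The initial weight is at most $e^{n_*}$ per mode, so
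\[
|\la w\ra|\le\prod_{p_j>0}e^{n_*+1}\big(4e^{2\kappa t_*}p_j\big)^{p_j/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
Fix $\lambda$, $t_*$ and $\ell$. Then $D(w,w')=\la ww'\ra-\la w\ra\la w'\ra$ tends to zero as $N\to\infty$, uniformly over words on $\mathcal C_{t_*}$ with disjoint sets of modes and $|w|+|w'|\le\ell$.
\end{lemma}

\begin{proof}
Let $d_\ell(t)$ be the upper limit as $N\to\infty$ of the supremum of $|D(w,w')|/\mu(ww')$ over such words with all times at most $t$. Lemma \ref{L1} gives $d_\ell\le2$. Also $d_\ell(0)=0$, since $\Psi$ is a product state and the labels are independent.

Let $h=\sum_jh_j$. Define $w_u$ by replacing every letter $X$ at a time $s>u$ with $e^{ih(s-u)}Xe^{-ih(s-u)}$ at time $u$. This only adds unitary diagonal letters, so it preserves $|w|$ and $\mu(w)$. The moved letters form a block $X_u$ at the turning point of $\mathcal C_u$. The function $\la w_u\ra$ is continuous in $u$. Away from the times of the letters, its derivative is obtained by replacing $X_u$ with $i[H-h,X_u]$. We apply (\ref{ibp}) to the part containing $H_1$, and do this for each of $w$, $w'$ and $ww'$.

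Terms of $H-h$ which meet $S=S(w)\cup S(w')$ in two or more modes have total coefficient $O(1/N)$. By Lemma \ref{L1} they contribute $O(1/N)$. Each remaining term meets $S$ in one mode $j$, and is of one of two kinds.
\begin{itemize}
\item A term from $T_{kl}$ adds $a_l^\dagger a_l$ on a new mode $l$. The coefficients for given $j$ sum to at most $Cp_j$, and $\mu$ is multiplied by $2M$.
\item A term from $H_1$ adds two ladder letters on $j$ and two on each of three new modes. The coefficients for given $j$, with the $z$ integral included, sum to at most $Ct_*$. The weight $\mu$ is multiplied by at most $eM(p_j+2)(2M)^3$.
\end{itemize}
The size grows by at most $11$. Denote by $\mathcal Aw_u$ the sum of these terms with $j\in S(w)$, and define $\mathcal Aw'_u$ likewise. Exactly these terms occur in the derivative of $\la w_uw_u'\ra$ as well. Therefore
\[
\frac{d}{du}D(w_u,w'_u)=D(\mathcal Aw_u,w'_u)+D(w_u,\mathcal Aw'_u)+O(1/N),
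\]
where the labels of the new modes are averaged. It follows that
\[
d_\ell(t)\le d_\ell(t_0)+c\,\ell\int_{t_0}^td_{\ell+11}(u)\,du,
\]
with $c$ depending on $t_*$ but not on $\ell$ or $t_0$. If $d_\ell(t_0)=0$ for all $\ell$, then $r$ iterations give
\[
d_\ell(t)\le2\,\frac{c^r(t-t_0)^r}{r!}\prod_{i=0}^{r-1}(\ell+11i).
\]
This tends to zero as $r\to\infty$ when $11c(t-t_0)<1$. Finitely many such steps cover $[0,t_*]$.
\end{proof}

The statement about the variance in (c) follows at once, by applying Lemma \ref{L2} to pairs of distinct modes.

\paragraph{The one-mode identity.}
Fix a mode $j$ of momentum $k$, and write $a=a_j$, $\hat n=\hat n_j$. The part of $H$ which involves this mode is
\[
h_j+\hat m\,\hat n+\lambda(a^\dagger B+B^\dagger a).
\]
Here $\hat m=\frac4N\sum_{l\ne j}T_{kk_l}\hat n_l$, and $a^\dagger B$ collects the terms of $H_1$ which create a quantum in $j$. Both $\hat m$ and $B$ commute with $a$ and $a^\dagger$.

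Let $G_k^+(t,s)$ and $G_k^-(t,s)$ be the averages of $\la a(t)a^\dagger(s)\ra$ and $\la a^\dagger(s)a(t)\ra$ over the label of $j$. By symmetry they depend on $j$ only through $k$. Define
\begin{equation}\label{Sigma}
\Sigma^\pm(t,s)=8\sum_{k_2k_3k_4}|T'_{kk_2k_3k_4}|^2\;\overline{G^\pm_{k_2}(t,s)}\;G^\mp_{k_3}(t,s)\,G^\mp_{k_4}(t,s).
\end{equation}
Let $\Sigma(z,z')$ equal $\Sigma^-(t(z),t(z'))$ if $z$ is later than $z'$ on the contour, and $\Sigma^+(t(z),t(z'))$ otherwise. Apply (\ref{ibp}), and then use Lemma \ref{L2} to separate the three other modes of $\alpha$. For every word $w$ on the mode $j$ this gives
\begin{equation}\label{one}
\begin{aligned}
\la B(z)w\ra&=-i\lambda\int dz'\,\Sigma(z,z')\la a(z')w\ra+o(1),\\
\la B^\dagger(z)w\ra&=-i\lambda\int dz'\,\Sigma(z',z)\la a^\dagger(z')w\ra+o(1),\\
\la\hat m(z)w\ra&=m_k(t(z))\la w\ra+o(1).
\end{aligned}
\end{equation}
Here $m_k(t)$ is computed from $P^N(t)$. The factor $8$ in (\ref{Sigma}) is $16/2$, because the pair $\{j_3,j_4\}$ is unordered.

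From now on $t_*=\tau_0/\lambda^2$. We take $N$ so large that the errors in (\ref{one}) are below $\lambda^4$ for all words on $\mathcal C_{t_*}$ with at most twelve ladder letters. They are then absorbed by the other terms in each estimate below, and we omit them.

Put $\gamma(t,s)=\max_{k,\pm}|G_k^\pm(t,s)|$, which is symmetric in $t$ and $s$. Number conservation and the Schwarz inequality give $\gamma\le C$. Thus $|\Sigma|\le C\gamma^3\le C\gamma^2$. The norm which controls the rest of the proof is
\[
K(t)=\sup_{u\le t}\int_0^t\gamma(u,s)^2\,ds.
\]
In the next three lemmas we assume that
\begin{equation}\label{boot}
K(t_1)\le K_0\quad\text{for some }t_1\le t_*,
\end{equation}
and all times lie in $[0,t_1]$. Constants $C'$ may depend on $K_0$ and $\tau_0$, but not on $\lambda$, $N$ or $t_1$.

\begin{lemma}\label{L3}
Every one-mode word with at most six ladder letters has $|\la w\ra|\le C'$.
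\end{lemma}

\begin{proof}
Let $\M(t)$ be the supremum of $\la v^\dagger v\ra$ over all $k$, all labels, and all one-mode words $v$ on the forward branch with at most six ladder letters and times at most $t$. Here $v^\dagger$ is the mirror image of $v$ on the backward branch. By the Schwarz inequality, a word with at most six ladder letters on each branch is bounded by $\M(t)$.

Let $v(u)$ be the part of $v$ up to time $u$, let $i$ be its number of ladder letters, and put $q=6-i$. Consider
\[
\varphi(u)=\la v(u)^\dagger\,(\hat n(u)+1)^q\,v(u)\ra.
\]
Initially $\varphi\le(n_*+1)^6$. A diagonal letter does not increase $\varphi$, and a ladder letter multiplies it by at most $2^6$. Between letters, only $\lambda(a^\dagger B+B^\dagger a)$ contributes to $\dot\varphi$.

For $q\ge1$, the commutator of $a$ or $a^\dagger$ with $(\hat n+1)^q$ is a bounded multiple of a word with $2q-1$ ladder letters, since $\hat n+1=aa^\dagger$. Identity (\ref{one}) inserts one more ladder letter on one of the branches. The $2q-1$ letters sit at the turning point, so they can be divided between the branches in such a way that each branch has exactly six. Hence $|\dot\varphi(u)|\le C\lambda^2K_0\M(u)$, and
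\[
\M(t)\le C+C\lambda^2K_0\int_0^t\M(u)\,du.
\]
Gronwall's inequality gives the claim, as $\lambda^2t\le\tau_0$.
\end{proof}

We shall need the Fourier transforms of the spectra, with the common shift $m_k$ removed:
\[
F_k^\pm[P](r)=\sum_n(n+1)\int_0^1dx\,P_k^\pm(x,n)\,e^{-ie_k(x,n)r}.
\]
If $U_k\ne0$, a given frequency lies in at most $1+1/(2|U_k|)$ of the bands $e_k([0,1],n)$. If $U_k=0$, the spectra are bounded by $\|P\|_1$ and supported in one band. Plancherel's theorem and $P^2\le P$ therefore give
\begin{equation}\label{Z}
\begin{aligned}
Z[P]:=2\sum_{k,\pm}\int_{\mathbb R}|F_k^\pm[P]|^2dr&\le C\|P\|_1^2&&\text{always},\\
Z[P]&\le C\sum_k\int_0^1dx\sum_n(n+1)^2P_k(x,n)&&\text{if no $U_k$ vanishes}.
\end{aligned}
\end{equation}
The second bound is linear in $P$, and will be controlled by the energy. Also
\begin{equation}\label{GF}
\Gamma_k^\pm(\eps_k(x,n))=8\sum_{k_2k_3k_4}|T'_{kk_2k_3k_4}|^2\int_{\mathbb R}dr\,
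e^{i(e_k(x,n)+m_k+m_{k_2}-m_{k_3}-m_{k_4})r}\,\overline{F^\pm_{k_2}}F^\mp_{k_3}F^\mp_{k_4}.
\end{equation}
Since $|F_k^\pm|\le\|P\|_1$, this shows that $0\le\Gamma_k^\pm\le C\|P\|_1^3$.

\begin{lemma}\label{L4}
We have $\gamma(t,s)\le C'/(1+|t-s|)$, and $|F_k^\pm[P^N(t)](r)|\le C'/(1+|r|)$ for all real $r$.
\end{lemma}

\begin{proof}
We show that correlation functions are regular in the detuning $x$. Let $w$ be $a(z_1)a^\dagger(z_2)$ on $\mathcal C_t$, and put $\sigma=t(z_1)-t(z_2)$. Alternatively, let $w=f(\hat n(t))$ with $|f(n)|\le n+1$, and put $\sigma=0$. Since $\partial_xH=\hat n$,
\[
\partial_x\la w\ra=-i\int dz\,\la\hat n(z)w\ra.
\]
The integrand jumps by $-\la w\ra$ on passing a letter $a$, and by $+\la w\ra$ on passing $a^\dagger$. It has no jump at $f(\hat n)$. Elsewhere its derivative is $i\lambda\la(B^\dagger a-a^\dagger B)(z)\,w\ra$. Integrate by parts against $t(z)$, which vanishes at both ends of the contour, and use (\ref{one}). The result is
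\begin{equation}\label{ward}
\partial_x\big(e^{ix\sigma}\la w\ra\big)=i\lambda^2e^{ix\sigma}\iint dz\,dz'\,\big(t(z')-t(z)\big)\,\Sigma(z,z')\,\la a^\dagger(z)a(z')w\ra.
\end{equation}

Put $L(t)=\sup_{u,s\le t}(1+|u-s|)\gamma(u,s)$. By Lemma \ref{L3}, the right side of (\ref{ward}) is at most
\[
C'\lambda^2\int_0^tdu\int_0^uds\,(u-s)\,\gamma(u,s)^3\le C'\lambda^2K_0\int_0^tL(u)\,du.
\]
Now $G_k^\pm=\sum_{n^0}\int dx\,e^{-ix\sigma}P^0_k(x,n^0)\,\big(e^{ix\sigma}\la w\ra\big)$ for a word of the first type. Since $P^0$ has bounded variation, one integration by parts in $x$ yields
\[
L(t)\le C'+C'\lambda^2\int_0^tL(u)\,du.
\]
This inequality is linear in $L$, so $L\le C'$. Consequently (\ref{ward}) is bounded by $C'$. The same integration by parts bounds $F_k^\pm$, if we take $f(n)=(n+1)e^{-2iU_knr}$ or $f(n)=ne^{-2iU_k(n-1)r}$.
\end{proof}

\begin{lemma}\label{L5}
We have $\|P^N(t)\|_2\le C'$ and $\|P^N(t)-P^N(s)\|_1\le C'\lambda^2|t-s|$. The function $\tau\mapsto P^N(\tau/\lambda^2)$ satisfies (\ref{KE}) up to a remainder $R$ with
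\begin{equation}\label{res}
\int_0^{\lambda^2t_1}\|R\|_1\,d\tau\le C'\lambda^2|\log\lambda|.
\end{equation}
Finally,
\begin{equation}\label{Kimp}
K(t_1)\le\sup_{t\le t_1}Z[P^N(t)]+C'\lambda.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\la\cdot\ra$ includes the average over $n_j^0$ at fixed $x$. The bound on $\|P^N\|_2$ is contained in Lemma \ref{L3}.

Let $s\le t$, $r=t-s$ and $\vartheta_k=\int_s^tm_k$. Let $X$ be a product of letters with at most three ladder operators, and let $Y$ be $1$, $a$ or $a^\dagger$. For $s\le u\le t$ put $X_u=e^{i\eta(u)}Xe^{-i\eta(u)}$, where $\eta(u)=(t-u)h_j+\hat n\int_u^tm_k$. In the $u$ derivative of $\la X_u(u)Y(s)\ra$, the terms with $h_j$ cancel. Those with $\hat m$ cancel by (\ref{one}). The terms with $B$ and $B^\dagger$ are $O(\lambda^2)$ by (\ref{one}), (\ref{boot}) and Lemma \ref{L3}. Thus
\begin{equation}\label{free}
|\la X(t)Y(s)\ra-\la X_s(s)Y(s)\ra|\le C'\lambda^2r,
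\end{equation}
and the same holds with $Y(s)$ on the left.

Taking $Y=1$ and $X=f(\hat n)$, with any $|f(n)|\le n+1$, gives the bound on $P^N(t)-P^N(s)$. It also gives $|\vartheta_k-m_k(t)r|\le C'\lambda^2r^2$. Taking $X=a$ and $Y=a^\dagger$ gives
\begin{equation}\label{Gfree}
G_k^\pm(t,s)=e^{-i\vartheta_k}F_k^\pm[P^N(t)](r)+O(\lambda^2r),
\end{equation}
where $P^N(t)$ may equally be replaced by $P^N(s)$. To prove (\ref{Kimp}), use (\ref{Gfree}) for $|u-s|\le1/\lambda$ and Lemma \ref{L4} for $|u-s|>1/\lambda$. Each of the two errors is $O(\lambda)$.

Next let $f$ be real with $|f(n)|\le n+1$. Put $\nabla f(n)=f(n+1)-f(n)$ and $X=a^\dagger\nabla f(\hat n)$, so that $[a^\dagger,f(\hat n)]=-X$. By (\ref{one}),
\begin{equation}\label{mem}
\frac1{\lambda^2}\frac d{dt}\la f(\hat n(t))\ra=2\,\mathrm{Re}\int_0^tds\,\big[\Sigma^+(t,s)\la a(s)X(t)\ra-\Sigma^-(t,s)\la X(t)a(s)\ra\big].
\end{equation}
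By (\ref{free}), the two expectations on the right equal, up to $O(\lambda^2r)$,
\[
e^{i\vartheta_k}\sum_n(n+1)\nabla f(n)\,(P^N_k)^\pm(t,x,n)\,e^{ie_k(x,n)r},
\]
with the upper sign for the first. We now make three replacements in (\ref{mem}), estimating each with Lemma \ref{L4}.
\begin{enumerate}
\item Replace these expectations, and the three factors $G$ in $\Sigma^\pm$, by their leading terms. At least two decaying factors remain in each error, so the cost is $C'\int_0^{t_*}\lambda^2r(1+r)^{-2}dr$.
\item Replace each $\vartheta_l$ by $m_l(t)r$. The cost is $C'\int_0^{t_*}\lambda^2r^2(1+r)^{-3}dr$.
\item Extend the $r$ integral to infinity. The cost is $C'(1+t)^{-2}$.
\end{enumerate}
Since $F(-r)=\overline{F(r)}$, formula (\ref{GF}) identifies the result as $\sum_n\nabla f(n)I_k(x,n)$. The errors are uniform in $f$, $k$ and $x$. Choosing $f(n)=(n+1)\,\mathrm{sgn}\,R_k(x,n)$ gives $\|R\|_1\le C'(\lambda^2|\log\lambda|+(1+t)^{-2})$. Integration with $d\tau=\lambda^2dt$ proves (\ref{res}).
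\end{proof}

\begin{lemma}\label{L6}
Let $P$ and $Q$ be families of probability laws with the same initial value, which satisfy (\ref{KE}) on a subinterval $[0,\tau_1]$ of $[0,\tau_0]$ up to remainders $R_P$ and $R_Q$. Suppose that $\|P\|_2,\|Q\|_2\le c$ and $|F_k^\pm[P](r)|\le c/(1+|r|)$. Then
\[
\sup_\tau\|P-Q\|_1\le C(c,\tau_0)\int_0^{\tau_1}(\|R_P\|_1+\|R_Q\|_1)\,d\tau.
\]
\end{lemma}

\begin{proof}
The rates (\ref{GF}) for $P$ and $Q$ differ by at most $C(c)\|P-Q\|_1$, uniformly in $k$, $x$ and $n$. To see this, first change the shifts $m$, using $\int|r|(1+|r|)^{-3}dr<\infty$. Then change the factors $F$ one at a time, using $|F[P]-F[Q]|\le\|P-Q\|_1$ and the $L^2$ bound (\ref{Z}) for the other two.

Let $\mathcal L_Q$ be the linear birth and death operator in (\ref{KE}) with the rates of $Q$. The difference $y=P-Q$ satisfies
\[
\partial_\tau y=\mathcal L_Qy+(\mathcal L_P-\mathcal L_Q)P+R_P-R_Q.
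\]
The off-diagonal entries of $\mathcal L_Q$ are nonnegative, so $\partial_\tau|y|$ is at most $\mathcal L_Q|y|$ plus the modulus of the other terms. Multiply by $n+1$ and sum; the sums converge absolutely since $\|y\|_2\le2c$. We have
\[
\sum_n(n+1)\mathcal L_Q|y|\le(\sup\Gamma^+)\|y\|_1,\qquad\|(\mathcal L_P-\mathcal L_Q)P\|_1\le C(c)\|y\|_1\|P\|_2.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
The function $K$ is continuous and $K(0)=0$. Suppose that $K_0$ can be chosen so that, for small $\lambda$, assumption (\ref{boot}) implies
\begin{equation}\label{close}
\sup_{t\le t_1}Z[P^N(t)]\le K_0-2.
\end{equation}
Then (\ref{Kimp}) improves (\ref{boot}) to $K(t_1)\le K_0-1$. By continuity, (\ref{boot}) holds with $t_1=t_*$. We verify (\ref{close}) in three situations.

\emph{A solution $P$ is given.} Lemmas \ref{L4}--\ref{L6} give $\|P^N(t)-P(\lambda^2t)\|_1\le C'\lambda^2|\log\lambda|$ on $[0,t_1]$, where $C'$ now also depends on $\sup\|P\|_2$. This is at most $1$ for small $\lambda$. By (\ref{Z}) we may take $K_0=C(\sup\|P\|_1+1)^2+2$. This proves (\ref{main}), and uniqueness follows from it.

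\emph{The time is short.} Take $K_0=C(\|P^0\|_1+1)^2+2$. Lemma \ref{L5} gives $\|P^N(t)-P^0\|_1\le C'\tau_0$, where $C'$ can be taken the same for all $\tau_0\le1$. So (\ref{close}) holds when $\tau_0$ is small.

\emph{The $U_k$ have one strict sign, and $\tau_0$ is arbitrary.} Let $\E$ denote the full quantum and disorder average. The energy $\E H$ is conserved. It is at most $CN$ in modulus, because $H_1$ has zero expectation in $\Psi$. Since $2H_1=\sum_ja_j^\dagger B_j$, identity (\ref{one}) and Lemma \ref{L3} give $|\lambda\,\E H_1(t)|\le C'\lambda^2N$. By number conservation,
\[
\pm H_0\ge\min_k|U_k|\sum_j\hat n_j^2-CN,
\]
where $\pm$ is the sign of the $U_k$. The second bound in (\ref{Z}) now yields $Z[P^N(t)]\le C_*+C'\lambda^2$, with $C_*$ independent of $K_0$ and $\tau_0$. We may take $K_0=C_*+3$.

In the last two situations it remains to construct a solution. Take a sequence $\lambda\to0$, with $N=N(\lambda)$ large enough. By Lemmas \ref{L4}--\ref{L6}, the functions $P^N(\tau/\lambda^2)$ form a Cauchy sequence in $\|\cdot\|_1$, uniformly on $[0,\tau_0]$. The limit is bounded in $\|\cdot\|_2$ by Fatou's lemma. The rates converge uniformly, by the first step of the proof of Lemma \ref{L6}. Hence the limit solves (\ref{KE}). This proves (a) and (b).
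\end{proof}

Let us compare (\ref{KE}) with the equation of \cite{RS}. If all $U_k=0$, the energy (\ref{eps}) does not depend on $n$. The mean numbers $\bar n_k(x)=\sum_nnP_k(x,n)$ then obey the closed equation
\begin{multline}\label{BN}
\partial_\tau\bar n_1=16\pi\sum_{k_2k_3k_4}|T'_{k_1k_2k_3k_4}|^2\int dx_2\,dx_3\,dx_4\,\delta(\eps_1+\eps_2-\eps_3-\eps_4)\\
\times\big[(1+\bar n_1)(1+\bar n_2)\bar n_3\bar n_4-\bar n_1\bar n_2(1+\bar n_3)(1+\bar n_4)\big].
\end{multline}
This is the equation of \cite{RS}, with their effective energy, now valid throughout the life of its solution. Two details differ. The prefactor is half of theirs, because a time integral over a half line is evaluated in \cite{RS} as one over the whole line. Their additional terms come from quartets with a repeated mode, which our $H_1$ does not contain.

When $U_k\ne0$, gain from the level $n$ takes place at the energy $\eps_k(x,n)$, and loss at $\eps_k(x,n-1)$. The rates therefore involve the whole law $P$, and inserting $\bar n$ into the effective energy does not reproduce them. An explicit failure of (\ref{BN}) is given below.

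\section{Stationary Solutions}

Write $y=(k,x,n)$ for a transition and $\int dy=\sum_k\sum_n(n+1)\int_0^1dx$. Abbreviate $p=P_k(x,n)$ and $q=P_k(x,n+1)$. Let $f_k(x,n)$ satisfy $|f_k(x,0)|\le C$ and $|\nabla f|\le C(n+1)$. Summation by parts and the symmetries of $|T'|^2$ give
\begin{multline}\label{weak}
\sum_{k,n}\int dx\,f\,\partial_\tau P=4\pi\int dy_1\cdots dy_4\,|T'_{k_1k_2k_3k_4}|^2\,\delta(\eps_1+\eps_2-\eps_3-\eps_4)\\
\times(\nabla f_1+\nabla f_2-\nabla f_3-\nabla f_4)\,(p_1p_2q_3q_4-q_1q_2p_3p_4).
\end{multline}
To justify this, cut off $\nabla f$ at large $n$ and use the bounds on $\Gamma^\pm$ and $\|P\|_2$. The choice $\nabla f=1$ shows that $\sum_k\nu_k$ is conserved. The choice $\nabla f=\eps$ gives conservation of the energy
\[
\sum_{k,n}\int dx\,\big[(\omega_k+x)n+U_kn(n-1)\big]P_k(x,n)+2\sum_{k,l}T_{kl}\nu_k\nu_l.
\]
Momentum is also conserved if $T'$ conserves it.

Suppose that $P>0$ and $|\log(p/q)|\le C(n+1)$, and take $\nabla f=\log(p/q)$. The integrand in (\ref{weak}) is then nonnegative; it is the entropy production. For a stationary solution in this class, $\log(p/q)$ must therefore be additively conserved in almost every resonant collision.

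The basic example is $\log(p/q)=\beta(\eps-\mu)$, with constants $\beta$ and $\mu$, that is,
\begin{equation}\label{gibbs}
P_k(x,n)\propto\exp\Big(-\beta\big[(\omega_k+x+m_k-\mu)\,n+U_kn(n-1)\big]\Big).
\end{equation}
In this case $\rho^+=e^{\beta(\eps-\mu)}\rho^-$. Hence $\Gamma^-=e^{\beta(\eps-\mu)}\Gamma^+$, and all currents $I_k$ vanish. For $U_k=0$ the mean of (\ref{gibbs}) is the Bose distribution in the effective energy, whose high temperature limit is the thermal solution of \cite{RS}.

As noted there, such a formula is a self-consistency equation, since $m_k$ depends on $P$. When all $U_k>0$, it has a solution for every $\beta>0$ and every total number $\nu>0$. Indeed, take a vector $(\nu_l)$ in the simplex $\nu_l\ge0$, $\sum_l\nu_l=\nu$, and compute $m_k$ from it. The total number in (\ref{gibbs}) increases continuously and strictly from $0$ to $\infty$ with $\mu$, so exactly one $\mu$ makes it equal to $\nu$. The resulting numbers $\nu_l$ define a continuous map of the simplex into itself, and Brouwer's theorem gives a fixed point. Thus no condensate is needed at any density.

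A large diagonal coupling can change the dynamics qualitatively. Take a single momentum and $U\ge1$. The resonance condition reads
\[
x_1+x_2-x_3-x_4=2U(n_3+n_4-n_1-n_2).
\]
Up to a null set, it forces $n_1+n_2=n_3+n_4$. By (\ref{weak}) with $\nabla f=n$, the quantity $\int dx\sum_nn(n-1)P$ is then conserved. If $P^0$ is supported on $n\in\{0,1\}$, it stays so, and only transitions between $0$ and $1$ occur. For almost every $x_1$, equation (\ref{KE}) reduces to
\begin{multline*}
\partial_\tau\bar n_1=16\pi|T'|^2\int dx_2\,dx_3\,dx_4\,\delta(x_1+x_2-x_3-x_4)\\
\times\big[(1-\bar n_1)(1-\bar n_2)\bar n_3\bar n_4-\bar n_1\bar n_2(1-\bar n_3)(1-\bar n_4)\big].
\end{multline*}
By the Theorem, these bosons follow the kinetic equation for fermions at all kinetic times. The cubic terms have the opposite sign to those in (\ref{BN}), and the Fermi distributions are stationary. So a large diagonal coupling cannot in general be accounted for by changing the energies in (\ref{BN}).

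\section{Concluding Remarks}

We have carried the expansion about the diagonal quartic Hamiltonian from second order to the kinetic time scale, with an error bound. Couplings between different modes enter through the effective energy of \cite{RS}. The self-coupling of a mode changes the unknown from a mean number to a probability law. It also spreads the spectrum of a highly occupied mode over many bands, which is why the energy controls the memory kernel and the derivation holds for all kinetic times.

The result has definite limits. The off-diagonal couplings are Gaussian, the set of momenta is finite, and $N$ tends to infinity before $\lambda$ tends to zero. We make no claim for deterministic couplings, and we have not proved convergence to (\ref{gibbs}) as $\tau\to\infty$. Kolmogorov solutions of (\ref{KE}) would require an unbounded range of momenta, and remain to be studied.

\end{document}
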